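\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\DD}{\mathbb D}
\newcommand{\Hs}{\mathbf H_\sigma}
\newcommand{\Vs}{\mathbf V_\sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it\bfseries #1}\quad}

\begin{document}
\title[The nonhomogeneous Navier-Stokes/Allen-Cahn system]{A short proof of well-posedness for the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the well-posedness theory of Li and Ye for the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system in a bounded domain of $\mathbb R^d$, $d=2,3$. It covers global weak solutions, strong solutions, exponential decay for small data and weak-strong uniqueness. The approximate solutions are finite-dimensional apart from the density, are constructed by Picard iteration, and obey the exact energy law. One differential inequality then yields all the results on strong solutions. The assumption of constant viscosity, previously made for global strong solutions, is not needed.
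\end{abstract}
\maketitle

\section{Introduction}
A mixture of two viscous incompressible fluids, with a diffuse interface and non-conserved phase dynamics, can be modelled by the Navier-Stokes/Allen-Cahn (NSAC) system
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=0,\\
\rho\partial_tu+\rho(u\cdot\nabla)u-\dv(\eta(\chi)\DD u)+\nabla p=-\dv(\nabla\chi\otimes\nabla\chi),\\
\dv u=0,\\
\rho\partial_t\chi+\rho u\cdot\nabla\chi=-m(\chi)\mu,\\
\rho\mu=-\Delta\chi+\rho F'(\chi)
\end{cases}
\end{equation}
in $Q_T=\Omega\times(0,T)$, together with
\begin{equation}\label{bc}
u=0,\quad\partial_{\mathbf n}\chi=0\quad\text{on }\partial\Omega,\qquad(\rho,u,\chi)|_{t=0}=(\rho_0,u_0,\chi_0).
\end{equation}
The domain $\Omega\subset\mathbb R^d$, $d=2,3$, is bounded and smooth, $\DD u$ is the symmetric gradient, and $F(s)=\frac14(s^2-1)^2$. The viscosity $\eta$ and the mobility $m$ are smooth and lie between positive constants. Throughout the paper,
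\begin{equation}\label{data}
0<\rho_*\le\rho_0\le\rho^*,\qquad|\chi_0|\le1\qquad\text{a.e. in }\Omega.
\end{equation}
The energy and its rate of dissipation are
\[
E=\int_\Omega\Big(\frac12\rho|u|^2+\frac12|\nabla\chi|^2+\rho F(\chi)\Big),\qquad
Y=\int_\Omega\big(\eta(\chi)|\DD u|^2+m(\chi)\mu^2\big).
\]

The compressible version of the model is due to Blesgen \cite{B}. Li and Huang \cite{LH} solved \eqref{sys} locally in time for regular densities, and Giorgini, Grasselli and Wu \cite{GGW} treated a mass-conserving variant. For the Cahn-Hilliard counterpart with a merely bounded density, weak and strong solutions were constructed by Giorgini and Temam \cite{GT}, and uniqueness was studied in \cite{JWX}.

The corresponding theory for \eqref{sys} is due to Li and Ye \cite{LY}. It consists of four theorems, all of which we prove here.
\begin{enumerate}[(i)]
\item {\bf(Global weak solutions)} They exist for data of finite energy (Theorem \ref{T1}).
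\item {\bf(Strong solutions)} They exist globally in 2D and locally in 3D (Theorem \ref{T2}).
\item {\bf(Small data)} Near a pure phase at rest, the 3D strong solution is global and decays exponentially (Theorem \ref{T3}).
\item {\bf(Weak-strong uniqueness)} A weak solution agrees with any sufficiently regular strong solution with the same data (Theorem \ref{T4}).
\end{enumerate}
In \cite{LY}, the global statements in (ii) and (iii) require $\eta\equiv1$, and the case of variable viscosity is described as largely open. We allow variable viscosity everywhere.

The approximate solutions of \cite{LY} solve a nonlinear parabolic equation, coupled to the velocity through Schauder's fixed point theorem. We eliminate $\mu$ instead. With $D_t=\partial_t+u\cdot\nabla$, put
\begin{equation}\label{def}
w=D_t\chi,\qquad a=\frac{\rho^2}{m(\chi)},\qquad g=aw+\rho F'(\chi),\qquad\mu=-\frac{\rho w}{m(\chi)}.
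\end{equation}
Then $m(\chi)\mu^2=aw^2$, the last two equations of \eqref{sys} reduce to $\Delta\chi=g$, and the capillary force is $-g\nabla\chi$ up to a gradient. We project the equation $\Delta\chi=g$ but keep the \emph{unprojected} $g$ in the force. This has three consequences.
\begin{itemize}
\item The scheme satisfies $E'+Y=0$ exactly, and no parabolic theory is needed to solve it.
\item The scheme can be differentiated in time, and all the resulting terms obey one pointwise bound. This gives an inequality $\cH'+c\cZ\le C(\cH+\cH^d)$, which replaces the three separate term-by-term analyses in \cite{LY} (2D, 3D, small data).
\item For uniqueness we work with $w$ rather than $\mu$. The dependence of the phase equation on $\rho$, $m$ and $F$ then reduces to a single Lipschitz estimate.
\end{itemize}

Several ingredients are borrowed. Discretizing both velocity and phase while transporting the density exactly, with a force chosen to preserve the energy law, follows \cite{GT}. The compactness arguments are those of Simon \cite{S90} and Lions \cite{L}. Differentiating the phase equation in time is the starting point of \cite{LY} as well, and inequalities of the above shape are familiar from Lin and Liu \cite{LL}. Lemma \ref{Lp} is the pressure estimate of Gal, Giorgini, Grasselli and Poiatti \cite{GGGP}, for which we include a proof. Relative energies were used for NSAC with constant density in \cite{HM}, for nonhomogeneous fluids in \cite{CSV}, and for \eqref{sys} in \cite{LY}.

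Section 2 fixes the tools, and Sections 3--6 prove (i)--(iv) in order. Appendix \ref{FH} extends (i) to the logarithmic potential.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$. The space $L^p(0,T;X)$ is abbreviated to $L^p_tX$, and $C_w$ denotes weak continuity. Let $\Hs$ and $\Vs$ be the closures in $L^2$ and $H^1$ of the solenoidal test fields, $\mathbb P$ the projection onto $\Hs$, and $A=-\mathbb P\Delta$. A function $u\in L^2_t\Hs$ belongs to $B^{1/4}_{2,\infty}(0,T;\Hs)$ if $\int_0^{T-\tau}\|u(t+\tau)-u(t)\|^2\,\mathrm dt\le C\tau^{1/2}$.

We use freely the inequalities of Korn, Poincar\'e, Sobolev, Gagliardo-Nirenberg and Agmon. We also use the elliptic estimates $\|u\|_{H^2}\le C\|Au\|$ for $u\in\Vs\cap H^2$, and $\|\nabla\chi\|_{W^{1,p}}\le C\|\Delta\chi\|_p$ for $\partial_{\mathbf n}\chi=0$ and $1<p<\infty$. With $q=2d/(d-1)$,
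\begin{equation}\label{GN}
\frac1q+\frac1{2d}=\frac12,\qquad\|v\|_q^2+\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|\,\|v\|_{H^1}.
\end{equation}

Our solutions will satisfy $|\chi|\le1$, so the coefficients may be changed outside $[-1,1]$. We arrange that $\eta'$ and $m'$ are bounded, and set $F(s)=(|s|-1)^2$ for $|s|\ge1$. Then $F''$ is bounded and Lipschitz, $F''(\pm1)=2$, and
\begin{equation}\label{F}
\tfrac14(|s|-1)^2\le F(s)\le(|s|-1)^2,\qquad|F'|^2\le4F,\qquad sF'(s)\ge0\ \text{ for }|s|\ge1.
\end{equation}

We quote two classical results.
\begin{Lemma}[\cite{S87}]\label{Lc}
Let $X\subset B\subset X_1$ be Banach spaces, the first embedding being compact. A set bounded in $L^p_tX$, with time derivatives bounded in $L^2_tX_1$, is precompact in $L^2_tB$ if $p=2$, and in $C([0,T];B)$ if $p=\infty$. A set bounded in $L^2_t\Vs\cap B^{1/4}_{2,\infty}(0,T;\Hs)$ is precompact in $L^2(Q_T)$.
\end{Lemma}

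\begin{Lemma}[\cite{DL}; see {\cite[Chapter VI]{BF}} for bounded domains]\label{Lt}
Let $u\in L^2_t\Vs$, and let $\rho\in L^\infty(Q_T)$ solve $\partial_t\rho+\dv(\rho u)=0$ in distributions. Then $\rho\in C([0,T];L^r)$ for $1\le r<\infty$, and
\[
\ddt\int_\Omega\beta(\rho)\phi=\int_\Omega\beta(\rho)D_t\phi
\qquad\text{for }\beta\in C^1(\mathbb R),\quad\phi\in W^{1,1}(0,T;L^1)\cap L^2_tH^1.
\]
In particular, the $L^r$ norms and the pointwise bounds of $\rho$ are preserved.
\end{Lemma}

The next lemma is used only for the variable viscosity in Section 4.
\begin{Lemma}[cf.\ \cite{GGGP}]\label{Lp}
Let $u\in\Vs$ be smooth, and write $Au=-\Delta u+\nabla\pi$ with $\int_\Omega\pi=0$. Then $\|\pi\|_q^2\le C\|\nabla u\|\,\|\nabla u\|_{H^1}$.
\end{Lemma}
\begin{proof}
Given a smooth $\phi$ of mean zero, solve $\Delta\psi=\phi$, $\partial_{\mathbf n}\psi=0$. Since $(Au,\nabla\psi)=0$,
\[
(\pi,\phi)=-(\Delta u,\nabla\psi)=(\nabla u,\nabla^2\psi)-\int_{\partial\Omega}\partial_{\mathbf n}u\cdot\nabla\psi .
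\]
For $q'=2d/(d+1)$, the trace maps $W^{1,q'}(\Omega)$ into $L^2(\partial\Omega)$. Hence $|(\pi,\phi)|\le C(\|\nabla u\|_q+\|\nabla u\|_{L^2(\partial\Omega)})\|\phi\|_{q'}$, and \eqref{GN} gives the claim.
\end{proof}

\section{Existence of weak solutions}
\begin{Theorem}\label{T1}
Let $d=2,3$ and $T>0$. Assume \eqref{data}, $u_0\in\Hs$ and $\chi_0\in H^1$. Then \eqref{sys}--\eqref{bc} has a weak solution, meaning that the following hold.
\begin{enumerate}[(i)]
\item We have $\rho_*\le\rho\le\rho^*$ and $|\chi|\le1$ a.e., and for all $1\le r<\infty$,
\begin{align*}
&\rho\in C([0,T];L^r)\cap W^{1,\infty}(0,T;H^{-1}),\qquad\mu\in L^2(Q_T),\\
&u\in C_w([0,T];\Hs)\cap L^2_t\Vs\cap B^{1/4}_{2,\infty}(0,T;\Hs),\\
&\chi\in C_w([0,T];H^1)\cap L^2_tH^2\cap H^1(0,T;L^{3/2}).
\end{align*}
\item The equation $\partial_t\rho+\dv(\rho u)=0$ holds in distributions. The last two equations of \eqref{sys} and the condition $\partial_{\mathbf n}\chi=0$ hold a.e. For all $v\in C_c^1([0,T);\Vs)$,
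\begin{equation}\label{weak}
\iint_{Q_T}\Big(\rho u\cdot\partial_tv+\big(\rho u\otimes u-\eta(\chi)\DD u+\nabla\chi\otimes\nabla\chi\big):\nabla v\Big)=-(\rho_0u_0,v(0)).
\end{equation}
\item At $t=0$ the solution equals $(\rho_0,u_0,\chi_0)$ and is strongly continuous in $L^r\times L^2\times H^1$.
\item $E(t)+\int_0^tY\le E(0)$ for every $t\in[0,T]$.
\end{enumerate}
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{T1}.} We proceed in five steps, omitting the index $n$ until Step 4.

\step{Step 1. Approximate problem.}
Let $\mathbf V_n$ be spanned by the first $n$ eigenfunctions of $A$, and $S_n$ by the first $n$ eigenfunctions of the Neumann Laplacian, so that $1\in S_n$. Denote the $L^2$ projections by $\mathbb P_n$ and $\Pi_n$. Choose $\rho_{0n}\in C^\infty(\overline\Omega)$ with values in $[\rho_*,\rho^*]$ and $\rho_{0n}\to\rho_0$ in $L^2$. With the notation \eqref{def}, we seek $\rho$, $u(t)\in\mathbf V_n$ and $\chi(t)\in S_n$ such that $D_t\rho=0$ and
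\begin{align}
(\rho D_tu,v)+(\eta(\chi)\DD u,\DD v)+(g\nabla\chi,v)&=0\qquad\text{for all }v\in\mathbf V_n,\label{Gu}\\
\Delta\chi&=\Pi_ng,\label{Gc}
\end{align}
with initial values $(\rho_{0n},\mathbb P_nu_0,\Pi_n\chi_0)$.

\step{Step 2. Existence of approximate solutions.}
The forms $(a\,\cdot,\cdot)$ and $(\rho\,\cdot,\cdot)$ are positive definite. So \eqref{Gc} can be solved for $\partial_t\chi$, and then \eqref{Gu} for $\partial_tu$. For $y=(u,\chi)$ this gives $y'=\Phi(y,\rho)$, where $\Phi$ is $C^1$ in $y$ and in the positive function $\rho\in C(\overline\Omega)$.

The density $\rho=\rho[u]$ is $\rho_{0n}$ composed with the inverse flow of $u$. It is $C^1$ and takes values in $[\rho_*,\rho^*]$. By Gr\"onwall's inequality for the flow, $u\mapsto\rho[u]$ is Lipschitz from bounded subsets of $C([0,\tau];\mathbf V_n)$ to $C(\overline{Q}_\tau)$. Thus
\[
y\mapsto y(0)+\int_0^t\Phi(y,\rho[u])\,\mathrm ds
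\]
is a contraction on a ball for small $\tau$. Its fixed point is $C^2$ in time. It continues as long as $y$ is bounded, since $\nabla\rho$ then stays bounded on finite intervals.

Take $v=u$ in \eqref{Gu} and test \eqref{Gc} with $\partial_t\chi$. Adding the results,
\[
\frac12\ddt\int_\Omega\big(\rho|u|^2+|\nabla\chi|^2\big)+\int_\Omega\eta|\DD u|^2=-(g,w)=-\int_\Omega aw^2-\ddt\int_\Omega\rho F(\chi).
\]
In other words,
\begin{equation}\label{en}
E'+Y=0.
\end{equation}
By \eqref{F}, $E$ controls $y$, so the solution exists for all $t\ge0$.

\step{Step 3. Estimates uniform in $n$.}
The initial energies converge to the energy of the data. We use \eqref{en}, then $\|\Delta\chi\|\le\|g\|$, then $\partial_t\chi=w-u\cdot\nabla\chi$, to obtain
\begin{equation}\label{bd}
\|u\|_{L^\infty_tL^2\cap L^2_tH^1}+\|w\|_{L^2(Q_T)}+\|g\|_{L^2(Q_T)}+\|\chi\|_{L^\infty_tH^1\cap L^2_tH^2}+\|\partial_t\chi\|_{L^2_tL^{3/2}}\le C.
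\end{equation}
Also $\partial_t\rho=-\dv(\rho u)$ is bounded in $L^\infty_tH^{-1}$. In conservative form, \eqref{Gu} reads
\begin{equation}\label{cons}
\ddt(\rho u,v)=(\rho u\otimes u-\eta\DD u,\nabla v)-(g\nabla\chi,v).
\end{equation}
The right side is at most $k(t)\|\nabla v\|$ in absolute value, where $k=C(\|u\|_4^2+\|\nabla u\|+\|g\|\|\nabla\chi\|_3)$ is bounded in $L^1(0,T)$.

Write $\delta\phi=\phi(t+\tau)-\phi(t)$. Then $\rho(t+\tau)\delta u=\delta(\rho u)-u(t)\delta\rho$. We pair this with $\delta u$, and use \eqref{cons} and the transport equation:
\[
\rho_*\|\delta u\|^2\le\|\nabla\delta u\|\int_t^{t+\tau}k\,\mathrm ds+\rho^*\|\nabla(u(t)\cdot\delta u)\|_{3/2}\int_t^{t+\tau}\|u\|_3\,\mathrm ds .
\]
The last term is at most $C\tau^{1/2}\|\nabla u(t)\|\|\nabla\delta u\|$. By Young's convolution inequality, $t\mapsto\int_t^{t+\tau}k$ has $L^2$ norm at most $\tau^{1/2}\|k\|_{L^1}$. Integrating in $t$, we find
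\begin{equation}\label{bes}
\int_0^{T-\tau}\|\delta u\|^2\,\mathrm dt\le C\tau^{1/2}.
\end{equation}

\step{Step 4. Passage to the limit.}
By Lemma \ref{Lc}, a subsequence converges weakly (or weakly$^*$) in the spaces of \eqref{bd}, and strongly as follows:
\[
u_n\to u\ \text{ in }L^2(Q_T),\qquad\chi_n\to\chi\ \text{ in }C([0,T];L^2)\cap L^2_tH^1,\qquad\rho_n\to\rho\ \text{ in }C([0,T];H^{-1}).
\]
The limit satisfies \eqref{bes}, the Neumann condition and the transport equation. Lemma \ref{Lt} gives $\|\rho(t)\|=\|\rho_0\|=\lim\|\rho_n(t)\|$, so $\rho_n(t)\to\rho(t)$ strongly in $L^2$ for every $t$. We may therefore assume that $a_n\to a$ and $\eta(\chi_n)\to\eta(\chi)$ boundedly a.e.

It follows that $w_n\rightharpoonup D_t\chi$ and $g_n\rightharpoonup aD_t\chi+\rho F'(\chi)=g$ in $L^2(Q_T)$, and \eqref{Gc} becomes $\Delta\chi=g$. In \eqref{cons}, each nonlinear term is a product of a weakly and a strongly convergent sequence in $L^2(Q_T)$. Moreover $-(\Delta\chi\nabla\chi,v)=(\nabla\chi\otimes\nabla\chi,\nabla v)$ for $v\in\Vs$. We obtain \eqref{weak} for $v=\zeta(t)v_0$ with $v_0\in\bigcup_n\mathbf V_n$. The general case follows by density, since the tensor in \eqref{weak} lies in $L^1_tL^2$. This proves (ii).

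\smallskip\noindent{\it Time continuity.}
Since $\chi\in L^\infty_tH^1\cap C([0,T];L^2)$, it is weakly continuous in $H^1$. Likewise, by \eqref{weak}, $M=\mathbb P(\rho u)$ lies in $L^\infty_t\Hs\cap W^{1,1}(0,T;\Vs')$. So $M$ is weakly continuous in $\Hs$, and $M(0)=\mathbb P(\rho_0u_0)$.

The operators $B(t)v=\mathbb P(\rho(t)v)$ on $\Hs$ are symmetric, uniformly coercive and strongly continuous in $t$. Their inverses are therefore symmetric and strongly continuous. Hence $u=B^{-1}M$ is weakly continuous, with $u(0)=u_0$.

\smallskip\noindent{\it Energy inequality and initial data.}
Lower semicontinuity in \eqref{en} gives (iv) for a.e.\ $t$. The pair $(\sqrt\rho\,u,\nabla\chi)$ is weakly continuous in $L^2$, and $\int_\Omega\rho F(\chi)$ is continuous. So $E$ is lower semicontinuous in $t$, and (iv) holds for every $t$. In particular $E(t)\to E(0)$ as $t\to0$. The $L^2$ norm of $(\sqrt\rho\,u,\nabla\chi)$ then converges, and weak continuity at $t=0$ becomes strong. This proves (iii).

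\step{Step 5. The bound $|\chi|\le1$.}
Let $b$ be a bounded nondecreasing Lipschitz function whose zero set is $[-1,1]$. Then $G(s)=\int_0^sb/m$ is nonnegative and has the same zero set. By Lemma \ref{Lt} and \eqref{F},
\[
\ddt\int_\Omega\rho^2G(\chi)=\int_\Omega b(\chi)aw=-\int_\Omega\big(b'(\chi)|\nabla\chi|^2+\rho\,b(\chi)F'(\chi)\big)\le0 .
\]
As $G(\chi_0)=0$, we get $|\chi|\le1$. The limit thus solves the system with the original coefficients.\hfill$\Box$

\section{Existence of strong solutions}
\begin{Definition}
A strong solution on $[0,T]$ is a quadruple $(\rho,u,p,\chi)$ such that, for $1\le r<\infty$,
\begin{align*}
&\rho\in C([0,T];L^r)\cap L^\infty(Q_T),&&u\in C([0,T];\Vs)\cap L^2_tH^2\cap H^1(0,T;\Hs),\\
&p\in L^2_tH^1,&&\chi\in C_w([0,T];H^2)\cap H^1(0,T;H^1),
\end{align*}
the transport equation holds in distributions, and the rest of \eqref{sys}--\eqref{bc} holds a.e.
\end{Definition}

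\begin{Theorem}\label{T2}
Assume \eqref{data}, $u_0\in\Vs$, $\chi_0\in H^2$ and $\partial_{\mathbf n}\chi_0=0$.
\begin{enumerate}[(i)]
\item If $d=2$, a strong solution exists on $[0,T]$ for every $T>0$.
\item If $d=3$, a strong solution exists on $[0,T_0]$, where $T_0>0$ depends on the norms of the data.
\end{enumerate}
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{T2}.} We use the approximate solutions of Section 3, without the index $n$. Set $\xi=\partial_t\chi$ and $z=u\cdot\nabla\chi$, so that $w=\xi+z$. We collect the unknowns in two vectors,
\[
f=(u,\nabla\chi),\qquad h=(\xi,\,z,\,\nabla u,\,F'(\chi)),
\]
and define
\[
\cH=E+\frac12\int_\Omega\big(a\xi^2+z^2+\eta|\DD u|^2\big),\qquad\cZ=\|h\|_{H^1}^2+\|\partial_tu\|^2 .
\]
From \eqref{def}, \eqref{F} and $\|\Delta\chi\|\le\|g\|$ we have
\begin{equation}\label{fh}
|w|+|g|\le C|h|,\qquad\|h\|^2+\|f\|_{H^1}^2\le C\cH .
\end{equation}
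Our goal is the inequality
\begin{equation}\label{key}
\cH'+c\cZ\le C(\cH+\cH^d).
\end{equation}
Here $c,C>0$ depend only on $\Omega,\eta,m,\rho_*,\rho^*$ and, if $d=2$, on a bound for $E(0)$.

\step{Step 1. Higher-order energy identities.}
Differentiate \eqref{Gc} in time and test with $\xi\in S_n$:
\[
-\|\nabla\xi\|^2=(\partial_tg,\xi)=(D_tg,\xi)+(g,u\cdot\nabla\xi).
\]
Since $D_t\rho=0$, we have $D_tg=aD_t\xi+aD_tz+wD_ta+\rho F''(\chi)w$. This gives the first identity below. The second is immediate, and the third is \eqref{Gu} with $v=\partial_tu$:
\begin{align*}
\frac12\ddt\int_\Omega a\xi^2+\|\nabla\xi\|^2&=\int_\Omega\Big(\big(\tfrac12\xi^2-w\xi\big)D_ta-a\xi D_tz-\rho F''w\xi-g\,u\cdot\nabla\xi\Big),\\
\frac12\ddt\int_\Omega z^2&=\int_\Omega zD_tz,\\
\frac12\ddt\int_\Omega\eta|\DD u|^2+\int_\Omega\rho|\partial_tu|^2&=\int_\Omega\Big(\tfrac12\eta'\xi|\DD u|^2-\big(\rho u\cdot\nabla u+g\nabla\chi\big)\cdot\partial_tu\Big).
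\end{align*}
Now $D_ta=-awm'/m$ and $D_tz=\partial_tu\cdot\nabla\chi+u\cdot\nabla\xi+u\cdot\nabla z$. So every integrand on the right is bounded by
\[
C\big(|h|^2+|h|^3+|f||h|(|\partial_tu|+|\nabla h|)\big).
\]
With $\pi$ as in Lemma \ref{Lp}, put $N=\big\||f||h|\big\|+\|\pi\nabla\chi\|+\|u\|_\infty\cH^{1/2}$. Adding the identities and using $E'\le0$, we get
\begin{equation}\label{sum}
\cH'+\|\nabla\xi\|^2+\rho_*\|\partial_tu\|^2\le C\big(\cH+\|h\|_3^3+N\cZ^{1/2}\big).
\end{equation}

\step{Step 2. Proof of \eqref{key}.}
We first bound the remaining components of $\nabla h$. Clearly $\|\nabla F'(\chi)\|\le C\cH^{1/2}$. Also $|\nabla z|\le|\nabla u||\nabla\chi|+|u||\nabla^2\chi|$, so $\|\nabla z\|\le CN$. Next take $v=Au\in\mathbf V_n$ in \eqref{Gu}, and note that
\[
-\dv(\eta\DD u)=\tfrac12\eta Au-\tfrac12\nabla(\eta\pi)+\tfrac12\pi\eta'\nabla\chi-\eta'\DD u\nabla\chi .
\]
The gradient is orthogonal to $Au$, whence $\|Au\|\le C(\|\partial_tu\|+N)$. Altogether,
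\[
\cZ\le C\big(\|\nabla\xi\|^2+\|\partial_tu\|^2+\cH+N^2\big).
\]
Inserting this in \eqref{sum} and using Young's inequality, we obtain
\begin{equation}\label{pre}
\cH'+c\cZ\le C\big(\cH+\|h\|_3^3+N^2\big).
\end{equation}

By \eqref{GN} and Lemma \ref{Lp}, $\|h\|_q^2+\|\pi\|_q^2\le C\cH^{1/2}\cZ^{1/2}$. The other factors in $N$ satisfy
\begin{align*}
d=2:&\quad\|f\|_4^2\le C\|f\|\|f\|_{H^1}\le C\cH^{1/2},&&\|u\|_\infty^2\le C\|u\|\|u\|_{H^2}\le C\cZ^{1/2},\\
d=3:&\quad\|f\|_6^2\le C\|f\|_{H^1}^2\le C\cH,&&\|u\|_\infty^2\le C\|u\|_{H^1}\|u\|_{H^2}\le C\cH^{1/2}\cZ^{1/2}.
\end{align*}
H\"older's inequality with exponents $2d$ and $q$, and interpolation for $\|h\|_3$, give in both dimensions
\[
N^2\le C\cH^{d/2}\cZ^{1/2},\qquad\|h\|_3^3\le C\cH^{(6-d)/4}\cZ^{d/4}.
\]
Since $(6-d)/(4-d)=d$ for $d=2,3$, both quantities are at most $\varepsilon\cZ+C_\varepsilon\cH^d$. Thus \eqref{pre} implies \eqref{key}.

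\step{Step 3. Uniform estimates and passage to the limit.}
Testing \eqref{Gc} with $\xi$ gives $\|\xi\|\le C(\|\Delta\chi\|+\|z\|+E^{1/2})$, and $\|z\|\le C\|\nabla u\|\|\Delta\chi\|$. Moreover $\|\nabla\mathbb P_nu_0\|\le\|\nabla u_0\|$, and $\Delta\Pi_n\chi_0=\Pi_n\Delta\chi_0$ by the Neumann condition. Therefore
\begin{equation}\label{H0}
\cH(0)\le C(I+I^2),\qquad I=E(0)+\|\nabla u_0\|^2+\|\Delta\chi_0\|^2 .
\end{equation}
If $d=3$, then \eqref{key} and \eqref{H0} bound $\sup\cH+\int\cZ$ on an interval $[0,T_0]$ independent of $n$. If $d=2$, we use
\begin{equation}\label{HY}
\cH\le E+C(Y+\|z\|^2),
\end{equation}
which follows from $\xi=w-z$. Here $\|z\|^2\le\|f\|_4^4\le C\|f\|_{H^1}^2$, so $\int_0^T\cH\le C$ by \eqref{bd}. Gr\"onwall's inequality in \eqref{key} then bounds $\sup\cH+\int\cZ$ on any $[0,T]$.

The weak solution of Section 3 inherits these bounds:
\[
u\in L^2_tH^2\cap H^1(0,T;\Hs),\qquad\chi\in L^\infty_tH^2,\qquad\partial_t\chi,\ w\in L^2_tH^1,
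\]
with $T=T_0$ if $d=3$. Consequently $u\in C([0,T];\Vs)$ and $\chi\in C_w([0,T];H^2)$. Since $\Delta\chi=g\in L^2_tL^3$, we have $\nabla^2\chi\in L^2_tL^3$, while $\nabla\chi\in L^\infty_tL^6$. So all terms of the momentum equation other than $\nabla p$ lie in $L^2(Q_T)$. By \eqref{weak} their sum is orthogonal to $\Hs$, and the Helmholtz decomposition provides $p\in L^2_tH^1$.\hfill$\Box$

\section{Global strong solution in three dimensions}
As in \cite{LY}, let
\begin{align*}
\mathcal E&=\|u\|_{H^1}^2+\|\chi^2-1\|^2+\|\nabla\chi\|_{H^1}^2+\|\partial_t\chi\|^2,\\
\mathcal D&=\|\partial_tu\|^2+\|u\|_{H^1}^2+\|\partial_t\chi\|_{H^1}^2+\|\chi^2-1\|^2+\|\nabla\chi\|_{H^1}^2+\|\mu\|^2 .
\end{align*}
At each time, $\partial_t\chi$ is defined by the phase equation. For a strong solution, this makes it weakly continuous in $L^2$.

\begin{Theorem}\label{T3}
Let $d=3$, and let the data be as in Theorem \ref{T2}. There are $\varepsilon_*,\sigma,C>0$, depending only on $\Omega,\eta,m,\rho_*,\rho^*$, with the following property. If $0<\varepsilon_0\le\varepsilon_*$ and
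\[
\|\nabla u_0\|+\|\chi_0^2-1\|+\|\nabla\chi_0\|_{H^1}\le\varepsilon_0,
\]
then a strong solution exists on $[0,\infty)$, and for every $t\ge0$,
\[
\mathcal E(t)+\int_0^t\mathcal D\le C\varepsilon_0^2,\qquad
\|u(t)\|^2+\|\chi^2(t)-1\|^2+\|\nabla\chi(t)\|^2\le C\mathcal E(0)e^{-\sigma t}.
\]
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{T3}.} We again work with the approximate solutions. For large $n$, \eqref{en} and \eqref{H0} give $E(t)\le E(0)\le\cH(0)\le C\varepsilon_0^2$.

\step{Step 1. Exponential decay.}
Fix $t$. Let $s_0\in\{-1,1\}$ be nearest to the mean value $\langle\chi\rangle$, and put $\phi=\chi-s_0\in S_n$. Pointwise in $\Omega$,
\[
|\langle\chi\rangle-s_0|\le\big||\chi|-1\big|+|\chi-\langle\chi\rangle|.
\]
Hence \eqref{F} and Poincar\'e's inequality give
\[
\|\phi\|_{H^1}^2\le CE,\qquad E\le C(\|u\|^2+\|\phi\|_{H^1}^2).
\]
Taylor's formula at $s_0$ yields $F'(\chi)\phi\ge2\phi^2-C|\phi|^3$. Testing \eqref{Gc} with $\phi$, we find
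\[
\|\nabla\phi\|^2+2\rho_*\|\phi\|^2\le C\|\phi\|_{H^1}^3+C\|w\|\|\phi\| .
\]
Since $\|\phi\|_{H^1}\le C\varepsilon_0$, the cubic term is absorbed when $\varepsilon_*$ is small. Thus $\|\phi\|_{H^1}\le C\|w\|$, and so $E\le CY=-CE'$. This gives $E(t)\le E(0)e^{-\sigma t}$.

\step{Step 2. Closing the energy estimates.}
As long as $\cH\le1$, we have $\|z\|^2\le C\|\nabla u\|^2\cH\le CY$. Then $\cH\le CY$ by \eqref{HY} and Step 1, and \eqref{key} becomes $\cH'+c\cZ+\cH\le CY=-CE'$. Integrating,
\begin{equation}\label{small}
\cH(t)+\int_0^t(c\cZ+\cH)\le\cH(0)+CE(0)\le C\varepsilon_0^2 .
\end{equation}
For small $\varepsilon_*$ the right side is less than $1$. So $\cH$ never reaches $1$, and \eqref{small} holds for all $t$.

A diagonal subsequence now converges to a strong solution on $[0,\infty)$, as in Section 4. In $\mathcal E$ and $\mathcal D$, replace $\|\chi^2-1\|^2$ by $4\int_\Omega F(\chi)$; this changes nothing for the limit. By \eqref{fh}, the approximate solutions satisfy $\mathcal E\le C\cH$ and $\mathcal D\le C(\cH+\cZ)$. Both estimates of the theorem follow by lower semicontinuity, first for a.e.\ $t$ and then, by weak continuity, for every $t$.\hfill$\Box$

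\section{Weak-Strong Uniqueness}
\begin{Theorem}\label{T4}
Let $d=2,3$, and let $(\rho,u,\chi)$ satisfy {\rm(i)--(iv)} of Theorem \ref{T1}. Let $(\bar\rho,\bar u,\bar\chi)$ be a strong solution with the same data, such that $|\bar\chi|\le1$ and
\[
\bar u\in L^\infty(Q_T),\qquad\nabla\bar\rho,\ \partial_t\bar u\in L^2_tL^3,\qquad\nabla\bar u,\ \Delta\bar\chi\in L^2_tL^\infty .
\]
Then $(\rho,u,\chi,\mu)=(\bar\rho,\bar u,\bar\chi,\bar\mu)$ a.e.\ in $Q_T$.
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{T4}.} Bars refer to the strong solution; thus $\bar\eta=\eta(\bar\chi)$ and $\bar w=\partial_t\bar\chi+\bar u\cdot\nabla\bar\chi$. Put
\[
R=\rho-\bar\rho,\quad U=u-\bar u,\quad\phi=\chi-\bar\chi,\quad W=w-\bar w,\quad J=\partial_t\bar u+\bar u\cdot\nabla\bar u .
\]
Both densities lie in $[\rho_*,\rho^*]$. We have $w=\Delta\chi/a-\rho F'(\chi)/a$, and the coefficients are Lipschitz in $(\rho,\chi)$. Hence
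\begin{equation}\label{W}
W=\frac{\Delta\phi}a+e,\qquad|e|\le C(1+|\Delta\bar\chi|)(|R|+|\phi|).
\end{equation}
All differential relations below are meant in integrated form, from $0$ to $t$.

\step{Step 1. Velocity and phase gradient.}
Lemma \ref{Lt} gives $\ddt\int_\Omega\rho F(\chi)=\int_\Omega\rho F'(\chi)w$. Subtracting this from the energy inequality, we get the first line below. The second follows from Lemma \ref{Lt} with test function $|\bar u|^2/2$ and from \eqref{weak} with $v=\bar u$. The third is the product rule. The fourth is the strong momentum equation tested with $U$.
\begin{align*}
\frac12\ddt\int_\Omega\big(\rho|u|^2+|\nabla\chi|^2\big)&\le-\int_\Omega\big(\eta|\DD u|^2+w\Delta\chi\big),\\
\ddt\int_\Omega\big(\tfrac12\rho|\bar u|^2-\rho u\cdot\bar u\big)&=\int_\Omega\big(-\rho U\cdot(J+U\cdot\nabla\bar u)+\eta\DD u:\DD\bar u+\Delta\chi\,\bar u\cdot\nabla\chi\big),\\
\ddt\int_\Omega\big(\tfrac12|\nabla\bar\chi|^2-\nabla\chi\cdot\nabla\bar\chi\big)&=\int_\Omega\big((\bar w-\bar u\cdot\nabla\bar\chi)\Delta\phi+(w-u\cdot\nabla\chi)\Delta\bar\chi\big),\\
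0&=\int_\Omega\big(\bar\rho J\cdot U+\bar\eta\DD\bar u:\DD U+\Delta\bar\chi\,U\cdot\nabla\bar\chi\big).
\end{align*}
The second and third lines are justified by mollification in time. For the second we use $\bar u\in C([0,T];\Vs)\cap H^1(0,T;\Hs)$. For the third we use $\partial_t\chi\in L^2_tL^{3/2}$, $\Delta\bar\chi\in L^2_tL^3$ and $\partial_t\bar\chi,\Delta\chi\in L^2(Q_T)$. The sum of the four lines is
\begin{multline}\label{rel}
\frac12\ddt\int_\Omega\big(\rho|U|^2+|\nabla\phi|^2\big)+\int_\Omega\big(\eta|\DD U|^2+W\Delta\phi\big)\\
\le\int_\Omega\Big(\Delta\phi\,\bar u\cdot\nabla\phi-\Delta\bar\chi\,U\cdot\nabla\phi-RJ\cdot U-\rho U\cdot(U\cdot\nabla)\bar u-(\eta-\bar\eta)\DD\bar u:\DD U\Big).
\end{multline}

\step{Step 2. Density and phase.}
We have $\partial_t\phi+u\cdot\nabla\phi=W-U\cdot\nabla\bar\chi$. The norms $\|\rho\|$ and $\|\bar\rho\|$ are constant, and Lemma \ref{Lt} with test function $\bar\rho$ gives $\ddt(\rho,\bar\rho)=(\rho,U\cdot\nabla\bar\rho)=(R,U\cdot\nabla\bar\rho)$. Therefore
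\begin{equation}\label{low}
\frac12\ddt\big(\|\phi\|^2+\|R\|^2\big)=\int_\Omega\big(\phi W+\bar\chi\,U\cdot\nabla\phi-R\,U\cdot\nabla\bar\rho\big).
\end{equation}

\step{Step 3. Gr\"onwall argument.}
Set
\[
\mathcal R=\int_\Omega\rho|U|^2+\|\phi\|_{H^1}^2+\|R\|^2,\qquad
\Lambda=1+\|J\|_3^2+\|\nabla\bar\rho\|_3^2+\|\nabla\bar u\|_\infty^2+\|\Delta\bar\chi\|_\infty^2 .
\]
By hypothesis, $\Lambda\in L^1(0,T)$. By \eqref{W}, $\|e\|^2\le C\Lambda\mathcal R$, so $(W,\Delta\phi)\ge c\|\Delta\phi\|^2-C\Lambda\mathcal R$. Each term on the right of \eqref{rel} and \eqref{low} is at most
\[
C\Lambda\mathcal R+C(\Lambda\mathcal R)^{1/2}\big(\|\nabla U\|+\|\Delta\phi\|\big).
\]
For the two terms containing $R$, this is H\"older's inequality with exponents $2,3,6$. For the others it is the Cauchy-Schwarz inequality, with \eqref{W} and $|\eta-\bar\eta|\le C|\phi|$. After absorbing the dissipation, we are left with $\mathcal R(t)\le C\int_0^t\Lambda\mathcal R$. Hence $\mathcal R=0$, and the last equation of \eqref{sys} gives $\mu=\bar\mu$.\hfill$\Box$

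\appendix
\section{Extension to the Flory-Huggins logarithmic potential}\label{FH}
We show that Theorem \ref{T1} also holds, with $|\chi|<1$ a.e., for
\[
\tilde F(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{\theta_0}2s^2,\qquad0<\theta<\theta_0 .
\]

\step{A.1 Separated data.}
Take $\ell<1$ so close to $1$ that $\tilde F'(\ell)>0$ and $\tilde F''(\ell)>0$. Let $F_\ell=\tilde F+\theta_0/2$ on $[-\ell,\ell]$, and continue it by its second-order Taylor polynomials at $\pm\ell$. Then $F_\ell$ is nonnegative, $C^2$, grows quadratically and has a bounded second derivative. Also $sF_\ell'(s)\ge0$ for $|s|\ge\ell$.

These are the only properties of the potential used in Section 3, once $[-1,1]$ is replaced by $[-\ell,\ell]$ in Step 5. So the data $(\rho_0,u_0,\ell\chi_0)$ give a weak solution with $|\chi_\ell|\le\ell$. It solves the system with the potential $\tilde F$ itself. The added constant is harmless because mass is conserved.

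\step{A.2 The limit $\ell\to1$.}
The energy inequality bounds $u_\ell$, $\nabla\chi_\ell$ and $w_\ell$ as in \eqref{bd}, uniformly in $\ell$. As in \cite{LY}, the remaining bound comes from the phase equation. Multiplying it by $\tilde F'(\chi_\ell)$ and using $\tilde F''\ge-\theta_0$, we get
\[
\rho_*\|\tilde F'(\chi_\ell)\|^2\le\theta_0\|\nabla\chi_\ell\|^2+C\|w_\ell\|\,\|\tilde F'(\chi_\ell)\| .
\]
Thus $\tilde F'(\chi_\ell)$ and $g_\ell$ are bounded in $L^2(Q_T)$, and all of \eqref{bd} holds. Steps 3 and 4 of Section 3 now apply, with $\Vs$ in place of $\mathbf V_n$ and the identity in place of $\Pi_n$.

Only the limit of $\tilde F'(\chi_\ell)$ needs a new argument. Along a subsequence $\chi_\ell\to\chi$ a.e., and Fatou's lemma forces $|\chi|<1$ a.e. Hence $\tilde F'(\chi_\ell)\to\tilde F'(\chi)$ a.e., and so weakly in $L^2(Q_T)$. The potential energy converges and is continuous in time, because $\tilde F$ is continuous on $[-1,1]$.\hfill$\Box$

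\end{document}
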